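\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{thmx}{Theorem}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cdim}{\operatorname{Cdim}}

\title{Entropy minimizers, Ancona inequalities and Conformal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the question of Sayag and Shalom whether Furstenberg entropy, taken over all measures on a boundary, has a unique minimizer. We prove that it does for every non-elementary hyperbolic group whose boundary has conformal dimension at most \(2\), and every finitely supported generating measure. This covers free groups, surface groups and closed hyperbolic \(3\)-manifold groups. The minimizer has a H\"older Radon-Nikodym cocycle, it is the Poisson boundary of a random walk, and every amenable action of minimal entropy is a measure preserving extension of it. For an explicit interval of power divergences the same holds on every non-elementary hyperbolic group. For general groups uniqueness fails, already for \(\Z^d*\Z^d\) with \(d\) large.\\
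The proof rests on a nonlinear Ancona inequality at the bottom of the spectrum, whose linear case is a theorem of Gou\"ezel.
\end{abstract}

\tableofcontents

\section{Introduction}

Sayag and Shalom \cite{SS} asked how close to invariant a measure on a \(G\)-space can be, when non-invariance is measured by Furstenberg entropy. Sayag \cite{Sa} proved that the optimal \emph{value} is the same for all amenable actions. This paper is about the optimal \emph{measures}. We show that on a large class of hyperbolic groups there is only one (Theorem \ref{A}), that it governs all amenable actions (Theorems \ref{B}, \ref{C}), and that this is false for general groups (Theorem \ref{D}). For this we develop the potential theory of the Euler-Lagrange equation of entropy (Theorem \ref{E}).

\subsection{The uniqueness problem for entropy minimizers}

Throughout, \(G\) is an infinite finitely generated group and \(\lambda\) is a probability measure whose support \(S\) is finite and generates \(G\) as a semigroup. No symmetry is assumed. We call a \(C^2\) function \(f\) on \((0,\infty)\) \textbf{regular} if
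\[f(1)=0,\qquad f''>0,\qquad \int_0^\infty(1+t)f''(t)\,dt=\infty.\]
The last condition holds whenever \(f'(\infty)=+\infty\), and also for \(f(t)=1-t^\alpha\), \(0<\alpha<1\). The entropy of a probability measure \(\nu\) on a Borel \(G\)-space is
\[h_{\lambda,f}(\nu)=\sum_{s\in S}\lambda(s)D_f(s\nu\|\nu),\]
where \(D_f\) is the \(f\)-divergence. The classical Furstenberg entropy corresponds to \(f(t)=t\ln t\). Its infimum over an invariant measure class on \(X\) is denoted by \(I_{\lambda,f}(X)\). If \(X\) is compact metrizable, the infimum over all Borel probability measures is denoted by \(I^{top}_{\lambda,f}(X)\). It is attained, by lower semicontinuity of \(D_f\), and we call a measure attaining it a \textbf{minimizer}.

The main results of \cite{Sa} say that
\begin{equation}\label{sayag}
I_{\lambda,f}(X)=I_{\lambda,f}(G)\ \text{ for amenable }X,\qquad I^{top}_{\lambda,f}(X)=I_{\lambda,f}(G)\ \text{ for topologically amenable }X.
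\end{equation}
For symmetric nearest neighbor measures on free groups, \cite{SS,Sa} also exhibit one minimizer on the boundary. It is the harmonic measure of a random walk which is usually not the \(\lambda\)-walk. The question of the nature and uniqueness of minimizers is raised in \cite[Problem 1.1]{SS}. It is left open in \cite[Problem 1]{Sa} even for the uniform measure on free generators, and \cite[Problem 2]{Sa} asks whether an amenable action of minimal entropy is unique up to measure preserving extensions.

For a hyperbolic group let \(\Cdim\partial G\) be the Ahlfors regular conformal dimension of its Gromov boundary (see \cite{MT}). Our positive results hold under the following hypothesis.
\begin{itemize}
\item[\textbf{(H)}] \(G\) is a non-elementary hyperbolic group, and either
\begin{enumerate}
\item[(a)] \(\Cdim\partial G\leq 2\) and \(f\) is any regular function, or
\item[(b)] \(f(t)=1-t^\alpha\), where \(0<\alpha<1\) and \(|2\alpha-1|\cdot\Cdim\partial G<2\).
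\end{enumerate}
\end{itemize}
Case (a) includes the non-elementary groups which are virtually free or convex cocompact in \(PSL_2(\mathbb{C})\), in particular the fundamental groups of closed hyperbolic surfaces and \(3\)-manifolds. Case (b) gives an interval of exponents for every non-elementary hyperbolic group.

\begin{thmx}[See Theorem \ref{thm boundary}]\label{A}
Assume (H). For every \(\lambda\) there is exactly one minimizer \(\nu_{\lambda,f}\) on \(\partial G\). It is quasi-invariant, ergodic and non-atomic, and its Radon-Nikodym derivatives are H\"older continuous. Every sequence of probability measures on \(G\) whose entropy tends to \(I_{\lambda,f}(G)\) converges weakly to \(\nu_{\lambda,f}\) in \(G\cup\partial G\).
\end{thmx}

Recall that an extension of quasi-invariant \(G\)-spaces is \emph{measure preserving} if the Radon-Nikodym cocycle upstairs is the pullback of the one downstairs.

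\begin{thmx}[See Theorems \ref{thm amenable}, \ref{thm poisson}]\label{B}
Assume (H). Every standard amenable \(G\)-space \((X,m)\) with \(h_{\lambda,f}(m)=I_{\lambda,f}(G)\) is a measure preserving extension of \((\partial G,\nu_{\lambda,f})\). Moreover, \((\partial G,\nu_{\lambda,f})\) is the Poisson boundary of a generating probability measure on \(G\) with finite moments of all orders.
\end{thmx}

Thus the harmonicity of the minimizer, found in \cite{SS} by a computation on the tree, is a general phenomenon. As a consequence we get:

\begin{thmx}[See Subsection \ref{sub flag}]\label{C}
Assume (H), and let \(G\) be discrete and Zariski dense in a connected semi-simple real algebraic group \(\mathbf{G}\) with minimal parabolic subgroup \(\mathbf{B}\). Then the minimizer on \(\mathbf{G}/\mathbf{B}\) is unique.\\
If \(G\) is a non-uniform lattice in \(PSL_2(\mathbb{R})\), the minimizer is singular. In particular the infimum of entropy over the Lebesgue class of the circle is not attained.
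\end{thmx}

The first assertion applies to all lattices in \(PSL_2(\mathbb{R})\), all uniform lattices in \(PSL_2(\mathbb{C})\), and all discrete Zariski dense free or surface subgroups in any rank. Some assumption on the group is necessary:

\begin{thmx}[See Subsection \ref{sub free}]\label{D}
Let \(G=\Z^d*\Z^d\) with \(d\) large, let \(\lambda\) be uniform on the standard generators and their inverses, and let \(f(t)=t\ln t\). Then there are two ergodic amenable \(G\)-spaces of entropy \(I_{\lambda,f}(G)\) with non-isomorphic Radon-Nikodym factors. Moreover, \(G\) has a discrete Zariski dense embedding in \(SO(d+1,1)\) for which the minimizer on the sphere at infinity is not unique.
\end{thmx}

So \cite[Problem 1]{Sa} is settled, and the uniqueness question in \cite[Problem 2]{Sa} has a positive answer under (H) and a negative answer in general. We do not settle the case of \(f(t)=t\ln t\) on hyperbolic groups of conformal dimension greater than \(2\).

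\subsection{Nonlinear Ancona inequalities}

Put \(f^\circ(t)=f(t)-tf'(t)\). The first variation of entropy on \(G\) is the operator
\begin{equation}\label{operator}
\cL u(x)=\sum_{s\in S}\lambda(s)\left[f'\Big(\frac{u(x)}{u(xs^{-1})}\Big)+f^\circ\Big(\frac{u(xs)}{u(x)}\Big)\right].
\end{equation}
We will see that among the positive functions with Lipschitz logarithm, \(\cL u\geq I_{\lambda,f}(G)\) and \(u(y)=1\), there is a least one. We denote it by \(\cG(y,\cdot)\) and call it the \textbf{Green function}.

\begin{thmx}[See Theorem \ref{thm ancona} and Corollary \ref{cor kernel}]\label{E}
Assume (H). There is \(C\) such that for every \(z\) on a geodesic from \(y\) to \(x\),
\[\cG(y,z)\cG(z,x)\leq\cG(y,x)\leq C\,\cG(y,z)\cG(z,x).\]
For each \(g\), the function \(y\mapsto\cG(y,g)/\cG(y,e)\) has a H\"older continuous extension to \(\partial G\).
\end{thmx}

For \(f(t)=1-\sqrt t\) the equation is linear in \(\sqrt u\), and \(\sqrt\cG\) is the first visit Green function of the symmetrized walk \emph{at its spectral radius}. In this case Theorem \ref{E} is due to Gou\"ezel \cite{Go}, after Gou\"ezel-Lalley \cite{GL} for surface groups and Ancona \cite{An} away from the spectral radius. For other \(f\), the function \(\cG\) is not a sum over paths.

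The main new step is a superposition principle (Proposition \ref{prop superposition}). We mix the tangent planes of many Green functions with position dependent weights, and obtain a Hardy inequality at the critical value. This inequality passes to every linearization of \(\cL\), where Agmon's method \cite{Ag} replaces the random barriers of \cite{Go}.

Several other ingredients are adapted from the literature. Lemma \ref{lem ground} is a ground state representation in the spirit of \cite{FS}. Deforming one solution into another and linearizing is the strategy of Lewis-Nystr\"om \cite{LN} for \(p\)-harmonic functions. Lemma \ref{lem spheres} follows \cite{Go}, the recursion in Lemma \ref{lem linear ancona} follows \cite{GL}, the functions in Lemma \ref{lem gauge} are those of \cite{BP}, and Theorem \ref{thm poisson} uses the method of Connell-Muchnik \cite{CM}. The group in Theorem \ref{D} is the one Cartwright \cite{Ca} used to produce anomalous local limit theorems.

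\section{The method of nonlinear potentials}

This section does not use hyperbolicity. In subsection \ref{sub operator} we collect the basic properties of \(\cL\), in subsection \ref{sub potentials} we construct the Green function, and in subsection \ref{sub super} we prove the superposition principle.

We may assume \(e\notin S\), since removing \(e\) only rescales the entropy. Distances, neighbors and balls \(B(x,R)\) refer to the right Cayley graph of \(S\cup S^{-1}\), and \(|x|=d(e,x)\). The \emph{ratios} of a positive function \(u\) are the numbers \(u(xs)/u(x)\), \(s\in S\). The letters \(C,c,\epsilon\) denote positive constants depending only on \(G,\lambda,f\), which may change from line to line.

\subsection{The Euler-Lagrange operator}\label{sub operator}

Let \(f\) be regular. The gap between \(f\) and its tangent line at \(\tau\) is
\[\Delta(t,\tau)=f(t)-f'(\tau)t-f^\circ(\tau)=\int_\tau^t(t-r)f''(r)\,dr,\]
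which is positive for \(t\neq\tau\). The next lemma is a form of the minimality criterion of \cite{SS} in which no measure class is fixed.

\begin{lemma}\label{lem calibration}
Let \(X\) be a Borel \(G\)-space and let \(K:G\times X\to(0,\infty)\) be Borel. Suppose that \(K(gh,x)=K(g,x)K(h,g^{-1}x)\) and that each \(\ln K(g,\cdot)\) is bounded. Then every probability measure \(m\) on \(X\) satisfies
\[h_{\lambda,f}(m)\geq\int_X\big(\cL K(\cdot,x)\big)(e)\,dm(x).\]
Equality holds iff \(m\) is \emph{\(K\)-conformal}, that is, \(gm=K(g,\cdot)m\) for all \(g\in G\).
\end{lemma}
\begin{proof}
Let \(\tau=K(s,\cdot)\). Since \(\Delta\geq0\) and \(f'(\tau)<f'(\infty)\),
\[D_f(sm\|m)\geq\int f'(\tau)\,d(sm)+\int f^\circ(\tau)\,dm,\]
with equality iff \(sm=\tau m\). Now use \(\tau(sx)=1/K(s^{-1},x)\) and sum over \(s\). Conformality for \(s\in S\) extends to \(G\) by the cocycle identity.
\end{proof}

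For \(f(t)=t\ln t\), finitely supported measures have infinite entropy. To avoid this we will modify \(f\) near \(0\) and \(\infty\).

\begin{definition}
A regular function \(f\) is \emph{tame} if \(f''(t)\asymp t^{-3/2}\) on \((0,\infty)\).
\end{definition}

On any compact interval, a regular function agrees with a tame one. Suppose that \(f\) is tame. Then \(f'\) increases from \(-\infty\) to a finite limit, and \(f^\circ\) decreases from a finite limit to \(-\infty\). So \(\cL u(x)\) is defined whenever \(u\geq0\) and \(u(x)>0\). It is unchanged by scaling \(u\), it commutes with left translations, and it is strictly decreasing in \(u(y)\) for each neighbor \(y\) of \(x\). It tends to \(-\infty\) uniformly as \(u(y)/u(x)\to\infty\), so
\begin{equation}\label{local harnack}
\cL u(x)\geq-1\implies u(y)\leq Cu(x)\ \text{ for all neighbors }y\text{ of }x.
\end{equation}
The function \(F(b,a)=af(b/a)\) extends continuously to \([0,\infty)^2\). For summable \(\phi\geq0\) put
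\[E(\phi)=\sum_{x,s}\lambda(s)F(\phi(xs),\phi(x)).\]
This is homogeneous and \(\ell^1\)-continuous. If \(\|\phi\|_1=1\), it is the entropy of the measure \(x\mapsto\phi(x^{-1})\) on \(G\). We write
\[I=I_{\lambda,f}(G),\qquad Q_\gamma(\phi)=E(\phi)-\gamma\|\phi\|_1,\qquad Q=Q_I\geq0.\]
A \emph{\(\gamma\)-supersolution} is a positive function with \(\cL u\geq\gamma\) everywhere. For \(\gamma=I\) we just say \emph{supersolution}.

To a positive function \(u\) we attach an electrical network. The edge from \(x\) to \(xs\), with ratio \(\tau=u(xs)/u(x)\), gets the conductance
\[c_u(x,s)=\lambda(s)u(x)\tau^2f''(\tau)\asymp\sqrt{u(x)u(xs)}.\]
Its Dirichlet form is \(\cD_u(\chi)=\sum_{x,s}c_u(x,s)(\chi(xs)-\chi(x))^2\).

\begin{lemma}\label{lem ground}
Let \(f\) be tame, let \(u>0\), and let \(\phi\geq0\) be finitely supported. Then
\[E(\phi)=\sum_x\phi(x)\cL u(x)+\cR_u(\phi),\qquad\text{where}\quad\cR_u(\phi)\asymp\cD_u\big(\sqrt{\phi/u}\big)\]
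with constants independent of \(u\) and \(\phi\).
\end{lemma}
\begin{proof}
The identity holds with
\[\cR_u(\phi)=\sum_{x,s}\lambda(s)\,\phi(x)\,\Delta\Big(\frac{\phi(xs)}{\phi(x)},\frac{u(xs)}{u(x)}\Big),\]
each term being extended by continuity to \(\phi(x)=0\). By tameness, \(\Delta(t,\tau)\) is comparable to \(\int_\tau^t(t-r)r^{-3/2}dr=2(\sqrt t-\sqrt\tau)^2/\sqrt\tau\). Substituting this gives the claim term by term.
\end{proof}

\begin{lemma}\label{lem window}
Let \(f\) be regular. There is an interval \(J=[1/T_0,T_0]\) with the following property. If a tame function \(\tilde f\) agrees with \(f\) on \(J\), then all the ratios of all its \((-1)\)-supersolutions lie in \(J\).
\end{lemma}
\begin{proof}
Fix \(q>1\) for which \(\omega(x)=q^{-|x|}\) is summable. The number \(M=E(\omega)+\|\omega\|_1\) depends only on the restriction of \(f\) to \([1/q,q]\). By regularity, \(\Delta(1/q,\tau)\) tends to infinity as \(\tau\to\infty\) or as \(\tau\to0\). We treat the first case, the second being symmetric. Choose \(T_1\geq q\) with \(\lambda(s)\Delta(1/q,T_1)>M\) for all \(s\in S\). Put \(T_0=T_1^k\), where every \(s^{-1}\) is a product of at most \(k\) elements of \(S\).

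Let \(u\) be a \((-1)\)-supersolution for \(\tilde f\). Apply Lemma \ref{lem ground} to the restrictions of \(\omega\) to large balls, and keep one term of \(\cR_u\). In the limit we get \(\lambda(s)\tilde\Delta(1/q,u(s)/u(e))\leq M\). As \(\tilde\Delta(1/q,\cdot)\) increases on \([1/q,\infty)\), this forces \(u(s)\leq T_1u(e)\). By translation all ratios are at most \(T_1\), and hence they are at least \(T_1^{-k}\).
\end{proof}

We fix this interval \(J\). \textbf{Until the end of Section \ref{sec ancona} we replace \(f\) by a tame function which agrees with it on \(J\).} By Lemma \ref{lem independent} below, this changes neither \(I\) nor the Green function.

\subsection{Potentials and the Green function}\label{sub potentials}

\begin{prop}\label{prop potential}
Let \(b\geq0\) have finite non-empty support \(Y\), and let \(I-1\leq\gamma\leq I\).
\begin{enumerate}
\item There is a least \(\gamma\)-supersolution \(u\geq b\), called the \emph{\(\gamma\)-potential} of \(b\). It satisfies \(\cL u=\gamma\) outside \(Y\).
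\item If \(\gamma<I\), then \(u\) is summable and \(Q_\gamma(u)\leq Q_\gamma(b)\).
\item If \(\gamma=I\), there are finitely supported \(\phi_N\to u\) (pointwise) with \(\cR_u(\phi_N)\to0\). In particular, the network \(c_u\) is recurrent.
\end{enumerate}
\end{prop}
\begin{proof}
If \(\phi\) vanishes at \(x\) but not at some neighbor of \(x\), then the derivative of \(Q_\gamma\) at \(\phi\) in the direction \(\delta_x\) is \(-\infty\). Since \(Q_\gamma\geq0\), it follows that \(Q_\gamma(\phi)>0\) for all finitely supported \(\phi\neq0\). By homogeneity, \(Q_\gamma\) has a minimizer \(\phi_N\) among the functions \(\phi\geq b\) supported in a ball \(B(e,N)\supset Y\). By the same remark, \(\phi_N\) is positive on this ball. There it satisfies \(\cL\phi_N\geq\gamma\), with equality wherever \(\phi_N>b\).

We have \(\phi_N=b\) somewhere on \(Y\), as otherwise \(\phi_N\) could be scaled down. By \eqref{local harnack}, a subsequence converges pointwise to a \(\gamma\)-supersolution \(u\geq b\) with \(\cL u=\gamma\) outside \(Y\).

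Let \(v\geq b\) be a \(\gamma\)-supersolution, and suppose that \(M=\max\phi_N/v>1\). At a point \(x\) where the maximum is attained we have \(\phi_N(x)>b(x)\), so \(\cL\phi_N(x)=\gamma\leq\cL(Mv)(x)\). Strict monotonicity forces \(\phi_N=Mv\) at all neighbors of \(x\), and then everywhere. This is absurd, so \(\phi_N\leq v\). This proves item 1, and shows that \(\phi_N\leq u\).

For item 2, note that \((I-\gamma)\|\phi_N\|_1\leq Q_\gamma(\phi_N)\leq Q_\gamma(b)\). So \(u\) is summable, and \(\phi_N\to u\) in \(\ell^1\).

For item 3, Euler's identity \(E(\phi_N)=\sum\phi_N\cL\phi_N\) gives
\[\cR_u(\phi_N)=\sum_{y\in Y}\phi_N(y)\big(\cL\phi_N(y)-\cL u(y)\big)\to0.\]
By Lemma \ref{lem ground}, the finitely supported functions \(\sqrt{\phi_N/u}\) tend to \(1\) while their Dirichlet energy tends to \(0\). This is recurrence.
\end{proof}

Let \(\cG_\gamma(y,\cdot)\) be the \(\gamma\)-potential of \(\delta_y\), and let \(\cG=\cG_I\). These functions are invariant under the diagonal left action, and \(\cG_\gamma(y,y)=1\). By minimality, every \(\gamma\)-supersolution \(v\) satisfies
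\begin{equation}\label{supermult}
v(x)\geq v(z)\cG_\gamma(z,x),\qquad\text{and in particular}\qquad\cG_\gamma(y,x)\geq\cG_\gamma(y,z)\cG_\gamma(z,x).
\end{equation}
There is a constant \(\kappa\geq0\) with \(\cL\cG(y,\cdot)=I+\kappa\delta_y\). The \emph{Martin kernel}
\[K(g,y)=\cG(y,g)/\cG(y,e)\]
is a cocycle on the \(G\)-space \(G\), in the sense of Lemma \ref{lem calibration}.

\begin{lemma}\label{lem independent}
Let \(f_0\) be the original regular function. Then \(I=I_{\lambda,f_0}(G)\), and \(\cG(y,\cdot)\) is the least supersolution for \(f_0\) which has Lipschitz logarithm and equals \(1\) at \(y\).
\end{lemma}
\begin{proof}
The ratios of potentials lie in \(J\), where \(f=f_0\). So Lemma \ref{lem calibration}, applied to \(f_0\) and the Martin kernel, gives \(I_{\lambda,f_0}(G)\geq I\). In Proposition \ref{prop potential}(2) we have \(u\geq b\), and hence \(E(u)/\|u\|_1\leq E(b)/\|b\|_1\). The left side is the same for \(f\) and \(f_0\), which gives the reverse inequality.

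Two tame modifications therefore have the same supersolutions, and so the same Green function. Any supersolution for \(f_0\) with Lipschitz logarithm is a supersolution for some tame modification. This proves the second claim.
\end{proof}

\begin{lemma}\label{lem kappa}
If \(G\) is non-amenable then \(\kappa>0\). Moreover, \(Q(\phi)\geq\kappa\max\phi\) for finitely supported \(\phi\geq0\).
\end{lemma}
\begin{proof}
The inequality is Lemma \ref{lem ground} for \(u=\cG(y,\cdot)\). Suppose \(\kappa=0\), let \(u=\cG(e,\cdot)\), and take \(\phi_N\) as in Proposition \ref{prop potential}(3). Then \(Q(\phi_N)\to0\). For any supersolution \(v\) we have \(\cR_v(\phi_N)\leq Q(\phi_N)\), so \(u/v\) is constant. Applying this to the translates of \(u\), we see that \(u\) is a homomorphism to \((0,\infty)\).

If \(u(s)>1\) for some \(s\in S\cup S^{-1}\), the path \((s^n)_{n\geq0}\) has finite resistance in the network \(c_u\). If \(u\equiv1\), the network is transient by non-amenability. Both cases contradict recurrence.
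\end{proof}

\subsection{Superposition of Green functions}\label{sub super}

\begin{definition}
An exponent \(\beta\in(0,\frac12]\) is \emph{admissible} if for every random variable \(\tau\) with values in \(J\) and every \(t\in J\),
\begin{equation}\label{admissible}
f(t)\geq\frac{\E[\tau^\beta f'(\tau)]}{\E[\tau^\beta]}\,t+\E[f^\circ(\tau)].
\end{equation}
\end{definition}

This depends only on \(f|_J\). The slope on the right lies in \(f'(J)\), so by convexity \eqref{admissible} then holds for all \(t>0\).

\begin{lemma}\label{lem beta}
Every sufficiently small \(\beta>0\) is admissible. If \(f(t)=1-t^\alpha\) on \(J\), then \(\beta=\min(\alpha,1-\alpha)\) is admissible.
\end{lemma}
\begin{proof}
The difference of the two sides of \eqref{admissible} is
\[\E[\Delta(t,\tau)]-t\,\frac{\operatorname{Cov}(\tau^\beta,f'(\tau))}{\E[\tau^\beta]}.\]
The first term is at least \(c\operatorname{Var}\tau\). On \(J\) the function \(\tau^\beta\) is \(C\beta\)-Lipschitz and \(f'\) is Lipschitz, so the second term is at most \(C\beta\operatorname{Var}\tau\). This proves the first claim.

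For \(f(t)=1-t^\alpha\), the inequality reads \(t^\alpha\leq\alpha tA+(1-\alpha)B\), where \(A=\E[\tau^{\beta+\alpha-1}]/\E[\tau^\beta]\) and \(B=\E[\tau^\alpha]\). By the weighted AM-GM inequality it is enough to show \(A^\alpha B^{1-\alpha}\geq1\). This says that the slope of the convex function \(r\mapsto\ln\E[\tau^r]\) over \([\beta+\alpha-1,\beta]\) is at most its slope over \([0,\alpha]\). It holds because \(\beta+\alpha-1\leq0\) and \(\beta\leq\alpha\).
\end{proof}

\begin{prop}\label{prop superposition}
Let \(\beta\) be admissible, let \(Z\subset G\) be finite, and let \(\Lambda\) be the Perron eigenvalue of the matrix \((\cG(y,x)^\beta)_{y,x\in Z}\). Then for every finitely supported \(\phi\geq0\),
\[\kappa\sum_{x\in Z}\phi(x)\leq\Lambda\,Q(\phi).\]
\end{prop}
\begin{proof}
Let \((m_y)_{y\in Z}\) be a positive left eigenvector. For \(x\in G\) define a probability vector on \(Z\) by
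\[p_y(x)=\frac{m_y\cG(y,x)^\beta}{\sum_{y'\in Z}m_{y'}\cG(y',x)^\beta}.\]
Fix \(x\) and \(s\), and let \(\tau\) take the value \(\tau_y=\cG(y,xs)/\cG(y,x)\) with probability \(p_y(x)\). Then \(p_y(xs)=p_y(x)\tau_y^\beta/\E[\tau^\beta]\), so \eqref{admissible} gives
\[F(\phi(xs),\phi(x))\geq\phi(xs)\sum_yp_y(xs)f'(\tau_y)+\phi(x)\sum_yp_y(x)f^\circ(\tau_y).\]
Multiply by \(\lambda(s)\), sum, and collect the coefficient of each \(\phi(x)\):
\[E(\phi)\geq\sum_x\phi(x)\sum_yp_y(x)\,\big(\cL\cG(y,\cdot)\big)(x)=I\|\phi\|_1+\kappa\sum_{x\in Z}\phi(x)p_x(x).\]
Finally, \(p_x(x)=1/\Lambda\) for \(x\in Z\).
\end{proof}

\section{Ancona inequalities via linearization}\label{sec ancona}

In this section we assume (H). In subsection \ref{sub hardy} we prove a Hardy inequality for \(Q\). In subsection \ref{sub walk} we use it to study the network of a potential, and in subsection \ref{sub kernel} we deduce Theorem \ref{E}.

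We write \((x|y)_w\) for the Gromov product, and fix an integer \(\delta\geq1\) such that \((x|z)_w\geq\min\{(x|y)_w,(y|z)_w\}-\delta\) on \(G\). Note that \((x|y)_w\) does not increase when \(x\) moves toward \(w\) along a geodesic.

\subsection{A Hardy inequality at the critical value}\label{sub hardy}

\begin{lemma}\label{lem spheres}
We have \(\sum_{|x|=n}\cG(e,x)\leq C\) for all \(n\).
\end{lemma}
\begin{proof}
By \cite[Lemma 2.4]{Go}, for all \(x,y\) there is \(a\) with \(|a|\leq C\) and \(|xay|\geq|x|+|y|\). For fixed \(|x|\) and \(|y|\), the map \((x,y)\mapsto xay\) is boundedly many-to-one, since \(x\) lies near a geodesic from \(e\) to \(xay\).

Let \(\gamma<I\) and \(\sigma_n=\sum_{|x|=n}\cG_\gamma(e,x)\). By \eqref{supermult} and Lemma \ref{lem window}, \(\sigma_n^2\leq C\sum_{i=2n}^{2n+C}\sigma_i\), uniformly in \(\gamma\). The sequence \(\sigma_n\) is summable, so it has a maximum, and this inequality bounds the maximum uniformly. Any pointwise limit of \(\cG_\gamma(e,\cdot)\) as \(\gamma\to I\) is a supersolution, so it dominates \(\cG(e,\cdot)\).
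\end{proof}

\begin{lemma}\label{lem sets}
Let \(\beta\) be admissible and \(Z\subset B(e,n)\). Then for finitely supported \(\phi\geq0\),
\[\sum_{x\in Z}\phi(x)\leq C(n+1)^C|Z|^{1-2\beta}Q(\phi).\]
\end{lemma}
\begin{proof}
Hyperbolic groups have the rapid decay property \cite{Jo,dlH}: convolution by a function \(k\) supported in \(B(e,n)\) has norm at most \(C(n+1)^C\|k\|_2\) on \(\ell^2(G)\). By Lemma \ref{lem spheres}, the matrix \((\cG(y,x)^{1/2})_{y,x\in Z}\) therefore has norm at most \(C(n+1)^C\). Comparing \(\cG\) with \(|Z|^{-2}\) shows that
\[\cG^\beta\leq|Z|^{-2\beta}+|Z|^{1-2\beta}\cG^{1/2}.\]
Hence \(\Lambda\leq C(n+1)^C|Z|^{1-2\beta}\) in Proposition \ref{prop superposition}, and \(\kappa>0\) by Lemma \ref{lem kappa}.
\end{proof}

By (H) and Lemma \ref{lem beta}, we can fix an admissible \(\beta\) and an Ahlfors \(q\)-regular metric \(\varrho\) on \(\partial G\), quasisymmetric to a visual metric, such that
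\begin{equation}\label{dimension}
q(1-2\beta)<2.
\end{equation}
For \(x\in G\) choose \(\xi_x\in\partial G\) with \((\xi_x|x)_e\geq|x|-C\). For a large constant \(R_0\), define the shadow of \(x\) and its diameter by
\[O(x)=\{\xi\in\partial G:(\xi|x)_e\geq|x|-R_0\},\qquad r(x)=\operatorname{diam}_\varrho O(x).\]
The shadows of the points of any sphere cover \(\partial G\) with uniformly bounded multiplicity.

\begin{lemma}\label{lem gauge}
\begin{enumerate}
\item If \(x,y\) are neighbors then \(\varrho(\xi_x,\xi_y)\leq r(x)\).
\item \(r(x)\leq Ce^{-\epsilon|x|}\) and \(\sum_{|x|=n}r(x)^q\leq C\).
\item If \((a|b)_e\leq4\delta\) and \(|a|,|b|\) are large enough, then \(\varrho(\xi_a,\xi_b)\geq c\).
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, both points lie in \(O(x)\). The shadow \(O(x)\) lies between two visual balls around \(\xi_x\), whose radii are comparable and exponentially small in \(|x|\). Quasisymmetric maps between bounded uniformly perfect spaces are H\"older \cite[Chapter 11]{He}, which gives the first bound in item 2. By quasisymmetry \(O(x)\) contains a \(\varrho\)-ball of radius \(c\,r(x)\), so it has Hausdorff \(q\)-measure at least \(c\,r(x)^q\). This gives the second bound. In item 3, hyperbolicity gives \((\xi_a|\xi_b)_e\leq C\), and we conclude by compactness.
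\end{proof}

\begin{prop}\label{prop hardy}
For all \(R\geq0\) and all finitely supported \(\phi\geq0\),
\[\sum_{|x|\geq R}r(x)^2\phi(x)\leq Ce^{-\epsilon R}\,Q(\phi).\]
\end{prop}
\begin{proof}
The set \(Z_t=\{x:|x|=n,\ r(x)^2>t\}\) has at most \(Ct^{-q/2}\) elements, and it is empty for \(t>Ce^{-2\epsilon n}\). By Lemma \ref{lem sets},
\[\sum_{|x|=n}r(x)^2\phi(x)=\int_0^\infty\sum_{x\in Z_t}\phi(x)\,dt\leq C(n+1)^CQ(\phi)\int_0^{Ce^{-2\epsilon n}}t^{-q(1-2\beta)/2}\,dt.\]
By \eqref{dimension}, the last integral is exponentially small in \(n\). Now sum over \(n\geq R\).
\end{proof}

\subsection{The random walk attached to a potential}\label{sub walk}

Let \(y,y'\) be neighbors, and let \(u\) be the \(I\)-potential of a function with support \(Y=\{y,y'\}\). \textbf{All constants in this subsection are independent of \(u\).} Consider the random walk on the network \(c_u\). It is recurrent by Proposition \ref{prop potential}. By Lemma \ref{lem window}, it moves to each neighbor with probability at least \(c\), and the total conductance at \(x\) is \(\pi(x)\asymp u(x)\).

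Since \(\cL u=I\) outside \(Y\), Lemmas \ref{lem ground} and \ref{lem kappa} show that for finitely supported \(\chi\geq0\) vanishing on \(Y\),
\begin{equation}\label{transfer}
\kappa\max(u\chi^2)\leq Q(u\chi^2)\leq C\,\cD_u(\chi).
\end{equation}
The network has no symmetry, but \(Q\) is translation invariant. So through \eqref{transfer} we may use Proposition \ref{prop hardy} around any base point.

For \(\Omega\subset G\setminus Y\), let \(\Gamma_\Omega(a,b)\) be the expected number of visits to \(b\) by the walk started at \(a\), before it leaves \(\Omega\).

\begin{lemma}\label{lem agmon}
We have \(\Gamma_\Omega\leq C\). Moreover, if \((a|b)_w\leq4\delta\) and \(R\) is large enough, then
\[\Gamma_{\Omega\setminus B(w,R)}(a,b)\leq C^{d(a,b)+1}\exp(-e^{cR}).\]
\end{lemma}
\begin{proof}
By exhaustion we may assume that \(\Omega\) is finite. The function \(\psi=\Gamma_\Omega(\cdot,b)\) satisfies \(\cD_u(\psi,\chi)=\pi(b)\chi(b)\) for all \(\chi\) supported in \(\Omega\). Taking \(\chi=\psi\) and using \eqref{transfer} gives \(\psi(b)\leq C\). As \(\psi\leq\psi(b)\), the first claim follows.

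For the second claim we may assume that \(w=e\), that \(\Omega\) is disjoint from \(B(e,R)\), and that \(a,b\in\Omega\). Let \(\epsilon\) be valid in both Lemma \ref{lem gauge} and Proposition \ref{prop hardy}, and put
\[\Theta(x)=e^{\epsilon R/3}\varrho(\xi_x,\xi_b),\qquad\chi=e^\Theta\psi.\]
Expanding edge by edge, we find
\[\cD_u(\chi)=\cD_u(\psi,e^{2\Theta}\psi)+\sum_{x,s}c_u(x,s)\,\psi(x)\psi(xs)\big(e^{\Theta(x)}-e^{\Theta(xs)}\big)^2.\]
The first term equals \(\pi(b)\psi(b)\leq Cu(b)\). Along an edge inside \(\Omega\), the function \(\Theta\) changes by at most \(e^{\epsilon R/3}\min(r(x),r(xs))\leq1\). By Proposition \ref{prop hardy} and \eqref{transfer}, the second term is thus at most
\[Ce^{2\epsilon R/3}\sum_{|x|\geq R}r(x)^2u(x)\chi(x)^2\leq Ce^{-\epsilon R/3}\cD_u(\chi).\]
For large \(R\) we obtain \(\cD_u(\chi)\leq Cu(b)\), and then \eqref{transfer} gives \(\psi(a)^2\leq Ce^{-2\Theta(a)}u(b)/u(a)\). Finally, \(\Theta(a)\geq ce^{\epsilon R/3}\) and \(u(b)/u(a)\leq T_0^{d(a,b)}\).
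\end{proof}

We call \(\Omega\) \emph{star-shaped} about \(z\) if it contains every geodesic from \(z\) to a point of \(\Omega\).

\begin{lemma}\label{lem linear ancona}
Let \(\Omega\subset G\setminus Y\) be star-shaped about \(z\), and let \(a,b\in\Omega\) satisfy \((a|b)_z\leq2\delta\). Then
\[\Gamma_\Omega(a,b)\leq C\,\Gamma_\Omega(a,z)\Gamma_\Omega(z,b).\]
\end{lemma}
\begin{proof}
Let \(a_i\in[z,a]\) be at distance \(n_i=\lfloor2^{-i}d(z,a)\rfloor\) from \(z\), and let \(A_i=\Omega\cap B(a_i,n_i/10)\). Define \(b_j,m_j,B_j\) from \(b\) in the same way. Put
\[M_{ij}=\max_{a'\in A_i,\ b'\in B_j}\frac{\Gamma_\Omega(a',b')}{\Gamma_\Omega(a',z)\Gamma_\Omega(z,b')}.\]
Since \(\Omega\) is star-shaped, the denominator is at least \(C^{-\max(n_i,m_j)}\). In particular \(M_{ij}\) is bounded when \(\max(n_i,m_j)\) is bounded.

Suppose that \(m_j\geq n_i\) and that \(m_j\) is large. Let \(a'\in A_i\), \(b'\in B_j\) and \(w=b_{j+1}\). Then \((a_i|b_j)_w\leq(a_i|b_j)_z\leq2\delta\), while \((a'|a_i)_w\) and \((b'|b_j)_w\) are at least \(m_j/3\). Hence \((a'|b')_w\leq4\delta\). Decompose paths at their last visit to \(B_{j+1}\):
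\[\Gamma_\Omega(a',b')=\Gamma_{\Omega\setminus B_{j+1}}(a',b')+\sum_{b''\in B_{j+1}}\Gamma_\Omega(a',b'')L(b'',b').\]
Here \(L(b'',b')\) is the weight of the paths in \(\Omega\) from \(b''\) to \(b'\) which do not return to \(B_{j+1}\). The same decomposition gives \(\sum_{b''}\Gamma_\Omega(z,b'')L(b'',b')\leq\Gamma_\Omega(z,b')\). With Lemma \ref{lem agmon} we obtain
\[M_{ij}\leq M_{i,j+1}+C^{m_j}\exp(-e^{cm_j}).\]
If \(n_i>m_j\) and \(n_i\) is large, decomposing at the first visit to \(A_{i+1}\) gives the symmetric estimate. The errors have a bounded sum over dyadic scales, so \(M_{00}\leq C\).
\end{proof}

\begin{prop}\label{prop oscillation}
Let \(H:G\to[0,1]\) be harmonic for the network \(c_u\) outside \(Y\). Then for all neighbors \(x,x'\),
\[|H(x)-H(x')|\leq Ce^{-\epsilon d(x,y)}.\]
\end{prop}
\begin{proof}
Put \(T=2\delta+2\). Let \(z_k\in[x,y]\) be at distance \(2Tk\) from \(x\), for those \(k\geq0\) with \(d(z_k,y)>T\). Define
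\[\Omega_k=\{w:(w|y)_{z_k}<T\},\qquad U_k=\{w:(w|y)_{z_k}\leq\delta\}\subset\Omega_k.\]
The set \(\Omega_k\) is star-shaped about \(z_k\) and disjoint from \(Y\).

Suppose that \(w\) is within distance \(1\) of \(\Omega_k\). Then \((w|z_{k+1})_{z_k}<T+1\), so \((w|z_k)_{z_{k+1}}>T-1>\delta\). Since \((z_k|y)_{z_{k+1}}=0\), hyperbolicity gives \(w\in U_{k+1}\).

Let \(a\in U_k\), and let \(\eta(b)\) be the probability of leaving \(\Omega_k\) from \(b\in\Omega_k\) in one step. If \(\eta(b)>0\) then \((b|y)_{z_k}>2\delta\), and hence \((a|b)_{z_k}\leq2\delta\). By recurrence the walk leaves \(\Omega_k\) almost surely, so Lemma \ref{lem linear ancona} gives
\[1=\sum_b\Gamma_{\Omega_k}(a,b)\eta(b)\leq C\,\Gamma_{\Omega_k}(a,z_k)\sum_b\Gamma_{\Omega_k}(z_k,b)\eta(b)=C\,\Gamma_{\Omega_k}(a,z_k).\]
As \(\Gamma_{\Omega_k}(z_k,z_k)\leq C\), the walk from \(a\) hits \(z_k\) before leaving \(\Omega_k\) with probability at least \(c\). Stopping it at the first of these two times, we get
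\[\operatorname{osc}_{U_k}H\leq(1-c)\operatorname{osc}_{U_{k+1}}H.\]
Since \(x,x'\in U_0\), iterating proves the claim.
\end{proof}

\subsection{The Martin kernel - proof of Theorem \ref{E}}\label{sub kernel}

\begin{theorem}\label{thm ancona}
Assume (H). If \(x,x'\) are neighbors and \(y,y'\) are neighbors, then
\[\left|\ln\frac{\cG(y,x)\,\cG(y',x')}{\cG(y,x')\,\cG(y',x)}\right|\leq Ce^{-\epsilon d(x,y)}.\]
\end{theorem}
\begin{proof}
Let \(u_t\) be the \(I\)-potential of \(\delta_y+e^t\delta_{y'}\), and let \(t_0=\ln T_0\). By Lemma \ref{lem window} and minimality,
\[u_{-t_0}=\cG(y,\cdot),\qquad u_{t_0}=e^{t_0}\cG(y',\cdot),\qquad u_t\leq u_{t+h}\leq e^hu_t\quad(h\geq0).\]
So each function \(t\mapsto\ln u_t(w)\) is non-decreasing and \(1\)-Lipschitz. For almost every \(t\), the derivative \(H_t(w)=\partial_t\ln u_t(w)\in[0,1]\) exists for all \(w\).

For \(w\neq y,y'\), differentiate the equation \(\cL u_t(w)=I\) and multiply by \(u_t(w)\). Since \((f^\circ)'(\tau)=-\tau f''(\tau)\), we get
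\[\sum_sc_{u_t}(ws^{-1},s)\big(H_t(w)-H_t(ws^{-1})\big)+\sum_sc_{u_t}(w,s)\big(H_t(w)-H_t(ws)\big)=0.\]
Thus \(H_t\) is harmonic for \(c_{u_t}\) outside \(\{y,y'\}\). The quantity in the theorem equals \(\big|\int_{-t_0}^{t_0}(H_t(x)-H_t(x'))\,dt\big|\), and Proposition \ref{prop oscillation} applies.
\end{proof}

\begin{corollary}\label{cor kernel}
\begin{enumerate}
\item If \((x|y)_z\leq M\) then \(\cG(y,x)\asymp\cG(y,z)\cG(z,x)\), with constants depending on \(M\).
\item The Martin kernel extends to a continuous cocycle on \(\overline G=G\cup\partial G\). There is \(\vartheta>0\) such that for \(\xi,\zeta\in\partial G\),
\[|\ln K(g,\xi)-\ln K(g,\zeta)|\leq Ce^{\vartheta|g|}e^{-\vartheta(\xi|\zeta)_e}.\]
\item For \(\xi\in\partial G\), the function \(K(\cdot,\xi)\) has ratios in \(J\) and satisfies \(\cL K(\cdot,\xi)=I\).
\end{enumerate}
\end{corollary}
\begin{proof}
For item 1, sum the mixed differences of Theorem \ref{thm ancona} over all pairs of an edge of \([z,y]\) and an edge of \([z,x]\). Points at distances \(i\) and \(j\) from \(z\) on these geodesics are at least \(i+j-2M\) apart, so the sum is bounded.

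For item 2, let \(s\) be a generator and sum along a geodesic \([y,y']\). This gives
\[|\ln K(s,y)-\ln K(s,y')|\leq C\sum_{w\in[y,y']}e^{-\epsilon|w|}\leq Ce^{-\epsilon(y|y')_e}.\]
So \(K(s,\cdot)\) extends, and the cocycle identity gives the bound for general \(g\). Item 3 follows by passing to the limit.
\end{proof}

Together with \eqref{supermult} and Lemma \ref{lem independent}, this proves Theorem \ref{E}.

\section{Applications to entropy}

We now return to the original regular function \(f\), and denote its tame modification by \(\tilde f\). The operators of \(f\) and \(\tilde f\) agree on Green functions and Martin kernels. The four subsections prove Theorems \ref{A}, \ref{B}, \ref{C} and \ref{D} in turn.

\subsection{Minimizers on the Gromov boundary - proof of Theorem \ref{A}}

\begin{lemma}\label{lem conformal}
Assume (H). There is a unique \(K\)-conformal probability measure \(\nu\) on \(\partial G\), and it is ergodic and non-atomic. Moreover, \(\cG(e,g)\leq Ce^{-\epsilon|g|}\), and the functions \(K(g,\cdot)\) separate the points of \(\partial G\).
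\end{lemma}
\begin{proof}
\underline{Existence}: entropy decreases under orbit maps \(G\to\partial G\), so a minimizer of \(h_{\lambda,\tilde f}\) on \(\partial G\) has entropy at most \(I\). It is conformal by Lemma \ref{lem calibration} and Corollary \ref{cor kernel}(3).

\underline{Uniqueness}: we use Sullivan's shadow argument \cite{Su}. Let \(\nu\) be any non-zero finite conformal measure, so that \(\nu(gA)=\int_AK(g^{-1},\xi)\,d\nu(\xi)\). It has full support, by minimality of the action. For \(\xi\in g^{-1}O(g)\) the product \((\xi|g^{-1})_e\) is bounded, so \(K(g^{-1},\xi)\asymp\cG(e,g^{-1})\) by Corollary \ref{cor kernel}(1). As \(R_0\) is large, the complement of \(g^{-1}O(g)\) has small visual diameter, so it misses one of two fixed non-empty open sets. Therefore
\begin{equation}\label{shadow}
\nu(O(g))\asymp\cG(g,e),
\end{equation}
with constants depending on \(\nu\).

Let \(\nu'\) be another such measure. Cover a compact set by the shadows of the \(n\)-th sphere which meet it, and let \(n\to\infty\). By \eqref{shadow} and bounded multiplicity, \(\nu\geq t\nu'\) for some \(t>0\). Take the largest such \(t\). The measure \(\nu-t\nu'\) is conformal, and if it were non-zero it would dominate a positive multiple of \(\nu'\). So \(\nu=t\nu'\). This proves uniqueness. Ergodicity follows, since the restriction of \(\nu\) to an invariant set is conformal.

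\underline{Atoms}: suppose that \(\xi\) is an atom. By \eqref{shadow}, \(\cG(g,e)\) is bounded below for \(g\) on a ray to \(\xi\). By \eqref{supermult}, \(\nu(\{g\zeta\})\geq\cG(g,e)\nu(\{\zeta\})\) for all \(\zeta\). So infinitely many \(g\) send three distinct points of the orbit of \(\xi\) into one finite set. This is impossible, since stabilizers of triples are finite.

\underline{Decay}: as \(\nu\) has no atoms, \eqref{shadow} gives \(\max_{|g|=n}\cG(e,g)\to0\). By Corollary \ref{cor kernel}(1) this sequence is submultiplicative up to a constant, so it decays exponentially. Finally, let \(\xi\neq\zeta\) and let \(g\to\xi\) along a ray. Then \(K(g,\xi)\asymp1/\cG(g,e)\) tends to infinity, while \(K(g,\zeta)=O(\cG(e,g))\) tends to zero.
\end{proof}

\begin{theorem}\label{thm boundary}
Assume (H). Every probability measure \(m\) on \(\overline G\) satisfies \(h_{\lambda,f}(m)\geq I_{\lambda,f}(G)\), with equality iff \(m=\nu\).
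\end{theorem}
\begin{proof}
By Lemma \ref{lem calibration}, \(h_{\lambda,f}(m)\geq I+\kappa\,m(\{e\})\), with equality iff \(m\) is conformal. So \(h_{\lambda,f}(m)=I\) iff \(m\) is conformal and \(m(\{e\})=0\). A conformal measure is quasi-invariant, so in this case \(m(G)=0\), and Lemma \ref{lem conformal} applies.
\end{proof}

We put \(\nu_{\lambda,f}=\nu\). By lower semicontinuity, every weak limit of a minimizing sequence on \(G\) has entropy at most \(I\), and so equals \(\nu\). With Corollary \ref{cor kernel}(2) and Lemma \ref{lem conformal}, this completes the proof of Theorem \ref{A}.

\subsection{Minimizers in amenable actions - proof of Theorem \ref{B}}

\begin{theorem}\label{thm amenable}
Assume (H). Let \(X\) be a standard amenable \(G\)-space, and let \(m\) be a probability measure which is absolutely continuous with respect to its measure class. If \(h_{\lambda,f}(m)=I_{\lambda,f}(G)\), then \(m\) is quasi-invariant and \((X,m)\) is a measure preserving extension of \((\partial G,\nu)\).
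\end{theorem}
\begin{proof}
By Zimmer's fixed point property \cite{Zi}, there is an equivariant measurable map \(x\mapsto\theta_x\) from \(X\) to the probability measures on \(\partial G\). Let \(\hat m=\int\delta_x\times\theta_x\,dm(x)\), a measure on \(X\times\partial G\). Then \(g\hat m=\int\delta_x\times\theta_x\,d(gm)(x)\), so \(h_{\lambda,f}(\hat m)=h_{\lambda,f}(m)=I\).

Apply Lemma \ref{lem calibration} to the pullback of \(K\) to \(X\times\partial G\). It shows that \(\hat m\) is conformal. Hence \(m\) is quasi-invariant, and \(\frac{dgm}{dm}(x)=K(g,\xi)\) for \(\hat m\)-a.e. \((x,\xi)\). Since \(K\) separates points, \(\theta_x\) is a.e. a point mass \(\delta_{p(x)}\). The map \(p\) is equivariant and measure preserving. The measure \(p_*m\) is conformal, so it equals \(\nu\).
\end{proof}

\begin{theorem}\label{thm poisson}
Assume (H). There is a generating probability measure \(\mu\) on \(G\), with finite moments of all orders, such that \(\sum_g\mu(g)K(g,\cdot)=1\) on \(\partial G\). The space \((\partial G,\nu)\) is its Poisson boundary.
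\end{theorem}
\begin{proof}
Put \(k_g=\cG(g,e)K(g,\cdot)\). Let \(\xi\in\partial G\), \(|g|=n\) and \(\lfloor(g|\xi)_e\rfloor=n-j\). If \(z\) is the point at distance \(n-j\) from \(e\) on a ray to \(\xi\), then \(d(z,g)=j+O(1)\), and Corollary \ref{cor kernel}(1) gives \(k_g(\xi)\asymp\cG(g,z)\cG(z,g)\). By Lemmas \ref{lem spheres} and \ref{lem conformal}, the sum of \(k_g(\xi)\) over all \(g\) with given \(n\) and \(j\) is at most \(Ce^{-\epsilon j}\). For \(g\) on the ray we have \(k_g(\xi)\geq c\).

For a positive function \(\psi\) on \(\partial G\) put
\[N(\psi)=\sup_{\xi\neq\zeta}e^{\vartheta(\xi|\zeta)_e}|\ln\psi(\xi)-\ln\psi(\zeta)|,\qquad P_n\psi=\sum_{|g|=n}\psi(\xi_g)k_g.\]
We claim that there are constants \(C_1,C_2\) such that
\begin{equation}\label{approx}
2^{-i-1}\leq\psi\leq1,\quad n\geq\vartheta^{-1}\ln(1+N(\psi))+C_2(i+1)\quad\implies\quad C_1^{-1}\psi\leq P_n\psi\leq C_1\psi.
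\end{equation}
Indeed, \((\xi_g|\xi)_e\geq n-j-C\). So for large \(C_2\), the terms with \(j\leq C_2(i+1)/2\) have \(\psi(\xi_g)\asymp\psi(\xi)\), and the other terms sum to at most \(2^{-i-1}\).

Start with \(\psi_0=1-\eta\sum_{s\in S}K(s,\cdot)\), where \(\eta>0\) is so small that \(\psi_0\geq\frac12\). Given \(\psi_i\), let \(n_i\) be the least integer allowed in \eqref{approx}, and put
\[\psi_{i+1}=\psi_i-\frac{P_{n_i}\psi_i}{2C_1}.\]
Then \(\frac12\psi_i\leq\psi_{i+1}\leq(1-c)\psi_i\). Telescoping gives \(1=\sum_g\mu(g)K(g,\cdot)\) with \(\mu\geq0\) and \(\mu>0\) on \(S\). Integrating against \(\nu\) shows that \(\mu\) is a probability measure. It also shows that step \(i\) contributes mass at most \((1-c)^i\), carried by the sphere of radius \(n_i\).

By Corollary \ref{cor kernel}(2), \(N(P_n\psi)\leq Ce^{\vartheta n}\). Also \(N(1-\chi)\leq N(\chi)\) when \(0<\chi\leq\frac12\). Therefore \(N(\psi_{i+1})\leq2N(\psi_i)+Ce^{\vartheta n_i}\leq Ce^{\vartheta n_i}\). This gives \(n_{i+1}\leq n_i+C(i+1)\), so \(n_i=O(i^2)\) and all moments of \(\mu\) are finite.

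Finally, \(\mu*\nu=\nu\). By \cite{Ka}, a generating measure with finite first moment on a non-elementary hyperbolic group has a unique stationary measure on \(\partial G\), and this is its Poisson boundary.
\end{proof}

\subsection{Minimizers on flag spaces - proof of Theorem \ref{C}}\label{sub flag}

\begin{proof}[Proof of Theorem \ref{C}]
The action on \(\mathbf{G}/\mathbf{B}\) is topologically amenable, so a minimizer \(m\) has entropy \(I_{\lambda,f}(G)\) by \eqref{sayag}. It is absolutely continuous with respect to a quasi-invariant measure, and the class of that measure is amenable. By Theorems \ref{thm amenable} and \ref{thm poisson}, \(m\) is \(\mu\)-stationary, for a measure \(\mu\) which does not depend on \(m\). A probability measure generating a Zariski dense semigroup has a unique stationary measure on \(\mathbf{G}/\mathbf{B}\) (Guivarc'h-Raugi and Goldsheid-Margulis, see \cite[Chapter 10]{BQ}). This proves uniqueness.

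A non-uniform lattice in \(PSL_2(\mathbb{R})\) is virtually free, so it satisfies (H). For a generating measure on it with finite first moment in the word metric, the stationary measure on the circle is singular (Guivarc'h-Le Jan, see \cite{GMT}). This applies to \(\mu\).
\end{proof}

\subsection{Non-uniqueness for a free product - proof of Theorem \ref{D}}\label{sub free}

Here \(f(t)=t\ln t\). Let \(\cL_0\) be the operator of the simple random walk on \(\Z^d\), whose minimal entropy number is \(0\) by amenability \cite{SS}. Let \(w=\cG(0,\cdot)\) be its Green function, so that \(\cL_0w=\kappa_0\delta_0\) for some \(\kappa_0\geq0\). By Lemma \ref{lem independent} and Lemma \ref{lem lattice} in the appendix, for large \(d\) we have
\[\sigma:=\sum_{x\neq0}w(x)<1.\]

\begin{proof}[Proof of Theorem \ref{D}]
Write \(G=A_1*A_2\). Each \(x\in G\) is uniquely \(x_0x_1\cdots x_k\), where \(x_0\in A_1\) and \(x_1,x_2,\dots\) are non-trivial and lie alternately in \(A_2\) and \(A_1\). Put
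\[u(x)=w(x_1)\cdots w(x_k).\]
On \(A_1\) this function is constant. On any other left coset of \(A_1\) or \(A_2\), it is a multiple of a translate of \(w\), with pole at the point of the coset closest to \(e\). Every element of \(G\) lies in two cosets, and is the pole of exactly one of them. Hence \(\cL u=\kappa_0/2\) everywhere.

The function \(u\) is left \(A_1\)-invariant, and its sum over \(A_1\backslash G\) is \(\sum_k\sigma^k\). So
\[\nu_1(gA_1)=(1-\sigma)u(g^{-1})\]
is a probability measure on \(G/A_1\). Its Radon-Nikodym cocycle at the point \(gA_1\) is \(h\mapsto u(g^{-1}h)/u(g^{-1})\). By Lemma \ref{lem calibration}, \(\nu_1\) minimizes entropy on \(G/A_1\). This action is amenable, so \(h_{\lambda,f}(\nu_1)=I_{\lambda,f}(G)\) by \eqref{sayag}.

The function \(h\mapsto u(g^{-1}h)\) attains its maximum exactly on \(gA_1\). Thus the cocycle separates points, and \((G/A_1,\nu_1)\) is its own Radon-Nikodym factor. The same construction gives \((G/A_2,\nu_2)\). These two \(G\)-spaces are not isomorphic, as \(A_1\) and \(A_2\) are not conjugate.

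For the last claim, realize \(A_1,A_2\) as sufficiently sparse lattices in two opposite horospherical subgroups of \(SO(d+1,1)\), with fixed points \(\xi_1,\xi_2\). By ping-pong they generate a discrete copy of \(G\), and it is Zariski dense. The stabilizer of \(\xi_i\) in \(G\) is amenable and contains \(A_i\), so it equals \(A_i\). Thus \(G/A_1\) and \(G/A_2\) are two distinct orbits in the sphere. By \eqref{sayag}, both \(\nu_1\) and \(\nu_2\) are minimizers.
\end{proof}

\section{Further questions and outlook}

\subsection{Hyperbolic groups of large conformal dimension}

The restrictions (a) and (b) in (H) were used only to prove Proposition \ref{prop hardy}. That proposition, and with it Theorems \ref{A} and \ref{B}, would follow for all non-elementary hyperbolic groups from a positive answer to the next problem.

\begin{problem}
Let \(G\) be non-elementary hyperbolic and let \(f\) be tame. Is \(\sum_{|x|\leq n}\phi(x)\leq e^{o(n)}Q(\phi)\), uniformly over finitely supported \(\phi\geq0\)?
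\end{problem}

\subsection{Lattices}

Theorem \ref{C} leaves two natural questions about lattices open.

\begin{problem}
Can the minimizer of a uniform lattice in \(PSL_2(\mathbb{R})\) or \(PSL_2(\mathbb{C})\) be absolutely continuous? Is the minimizer on \(\mathbf{G}/\mathbf{B}\) unique for uniform lattices of higher rank?
\end{problem}

\appendix

\section{A summable supersolution}

\subsection{The lattice in high dimension}

For \(f(t)=t\ln t\) and the simple random walk on \(\Z^d\), formula \eqref{operator} reads
\[\cL_0v(x)=\frac1{2d}\sum_{y\sim x}\Big(1-\frac{v(y)}{v(x)}-\ln\frac{v(y)}{v(x)}\Big).\]

\begin{lemma}\label{lem lattice}
For large \(d\) there is a positive function \(v\) on \(\Z^d\) with Lipschitz logarithm such that \(v(0)=1\), \(\cL_0v\geq0\) and \(\sum_{x\neq0}v(x)\leq\frac12\).
\end{lemma}
\begin{proof}
In this proof all constants are independent of \(d\). Let \(H(x)\) be the probability that the walk from \(x\) hits \(0\). It is harmonic outside \(0\), and \(H(y)\leq2dH(x)\) for neighbors \(x,y\). Define \(p\in(1,2)\) by \((2d)^{p-1}=\frac32\).

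We first show that \(\sum_xH(x)^p\leq M\) for a constant \(M\). If \(P_n\) is the law of the walk at time \(n\), then
\[\|H\|_p\leq\sum_n\|P_n\|_p\leq\sum_n\|P_n\|_\infty^{c/\ln d}.\]
Moreover, \(\|P_n\|_\infty\) is at most the mean of \(|\frac1d\sum_i\cos\theta_i|^n\) over the torus. This mean is non-increasing in \(n\). It is at most \((Cn/d)^{n/2}\) by Hoeffding's inequality, and at most \(2(Cd/n)^{d/2}\) by the Gaussian bound around the two maxima. So for large \(d\), the \(n\)-th term of the series is at most
\[e^{-cn}\ \text{ for }n\leq\sqrt d,\qquad e^{-c\sqrt d}\ \text{ for }\sqrt d\leq n\leq d^3,\qquad n^{-cd/\ln d}\ \text{ for }n\geq d^3.\]
The sum is therefore bounded.

Put \(v(0)=1\) and \(v(x)=H(x)^p/(2M)\) for \(x\neq0\). Clearly \(\cL_0v(0)>0\). Next, we have
\[1-t^p-p\ln t\geq2p(1-t)\qquad(0<t\leq2d).\]
Indeed, the difference vanishes at \(t=1\) and has derivative \(p(2-t^{p-1}-t^{-1})\). The function \(t^{p-1}+t^{-1}\) is at least \(2\) on \((0,1]\). It is at most \(2\) on \([1,2d]\), since it is convex in \(\ln t\) and this holds at both endpoints. Taking \(t=H(y)/H(x)\) and using harmonicity, we get \(\cL_0v(x)\geq0\) for \(|x|\geq2\).

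By symmetry, it remains to treat \(x=e_1\). Since \(H(e_1)^{-p}\leq(2d)^p=3d\), the ratios \(v(y)/v(e_1)\) at \(y=0\) and \(y=2e_1\) are at most \(6Md\). So these two neighbors contribute at least \(-C\). The other \(2d-2\) neighbors lie in a set of \(2d(d-1)\) points on which \(H\) is constant. Hence they satisfy \(H(y)^p\leq M/(2d(d-1))\), and \(v(y)/v(e_1)\leq C/d\). Therefore \(\cL_0v(e_1)\geq\frac12\ln d-C\), which is positive for large \(d\).
\end{proof}

\end{document}
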